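\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SJ}{\mathcal J}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bzero}{{\boldsymbol 0}}

\begin{document}

\title[Complementing pairs of $(\Z_{\geq 0})^n$: a short proof]{A short proof of the characterization of complementing pairs of $(\Z_{\geq 0})^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two subsets of $(\Z_{\geq0})^n$ form a complementing pair if every point of $(\Z_{\geq0})^n$ is uniquely the sum of a point of the first and a point of the second. These pairs were determined by de Bruijn for $n=1$, by Niven for $n=2$, and by Rao, Yang and Zhang for all $n$. Those that are not Cartesian products arise from one-dimensional pairs by two kinds of extension, and are described by weighted trees. We give a short, self-contained proof of this theorem. One induction shows that a pair can be reduced at a suitable minimal point, and the formal logarithm of its generating series shows that the reductions terminate.
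\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Put $\N=\Z_{\geq0}$. For $A,B,C\subset\Z^n$, the notation $C=A\oplus B$ means that $C=A+B$ and that no point of $C$ has two representations $a+b$ with $a\in A$, $b\in B$. If moreover $A,B\subset C$, then $(A,B)$ is a \emph{complementing pair} of $C$, or a \emph{$C$-pair}. An \emph{$\N^*$-pair} is an $\N^n$-pair for some $n\geq1$, and an \emph{interval pair} of \emph{size} $N\geq 1$ is a $\{0,\dots,N-1\}$-pair.

The study of $\Z$-pairs goes back to de Bruijn \cite{deB50}, and it is difficult even when one of the sets is finite; see \cite{CM99}. Pairs of $\N$ are much more rigid. De Bruijn \cite{deB56} proved that each of them is obtained by sharing out the digit positions of a mixed radix system between the two sets; see also \cite{Vaidya,Nath14}. Intervals were treated by Long \cite{Long} and boxes by Nathanson \cite{Nath72}. The $\N^2$-pairs were studied by Hansen \cite{Hansen} and determined by Niven \cite{Niven}. Finally, Rao, Yang and Zhang \cite{RYZ} determined the $\N^n$-pairs for every $n$. The purpose of this paper is to give a simpler proof of their theorem.

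We use the terminology of \cite{RYZ}. Pairs that differ by a permutation of the coordinates are identified, as they are in the proofs there. A pair is \emph{primitive} if it is not of the form $(T_1\times T_2,\SJ_1\times\SJ_2)$ for two $\N^*$-pairs $(T_1,\SJ_1)$ and $(T_2,\SJ_2)$. Thus every $\N$-pair is primitive, and every $\N^*$-pair is a Cartesian product of primitive ones.

A set $A\subset\N^n$ is encoded by the formal series $A(x)=\sum_{z\in A}x^z$, where $x^z=x_1^{z_1}\cdots x_n^{z_n}$. In this notation, the $\N^n$-pairs are the solutions of
\begin{equation}\label{eq:pair}
T(x)\SJ(x)=\N^n(x)=\N(x_1)\cdots\N(x_n).
\end{equation}

\subsection{Extensions}
For $m\geq1$ and $\ba\in(\N\setminus\{0\})^m$, put $L_\ba=\N^m\setminus(\ba+\N^m)$. Subtracting $\ba$ from a point as often as possible shows that
\begin{equation}\label{eq:division}
\N^m=\N\ba\oplus L_\ba .
\end{equation}
Take an $\N^n$-pair $(T,\SJ)$ and one of its variables, which we label $x_1$. Write $\bar x=(x_2,\dots,x_n)$ and $y=(y_1,\dots,y_m)$. Given an $L_\ba$-pair $(C,D)$, define
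\begin{equation}\label{eq:ext}
T^*(y,\bar x)=C(y)\,T(y^\ba,\bar x),\qquad
\SJ^*(y,\bar x)=D(y)\,\SJ(y^\ba,\bar x).
\end{equation}
By \eqref{eq:pair} and \eqref{eq:division}, these series have product $\N^{n+m-1}(y,\bar x)$. They have nonnegative integer coefficients and constant term $1$, so they encode an $\N^{n+m-1}$-pair. We call $(T^*,\SJ^*)$ an \emph{extension} of $(T,\SJ)$ in the following two cases.

\smallskip
\noindent\textit{(1) First type:} $m=1$, $\ba=N\geq2$, and $(C,D)$ is any interval pair of size $N$.

\noindent\textit{(2) Second type:} $m\geq2$, $C(y)=L_\ba(y)^\delta$ and $D(y)=L_\ba(y)^{1-\delta}$, where $\delta\in\{0,1\}$.
\smallskip

The second type extensions of $(\{0\},\N)$ with $\delta=0$, and those of $(\N,\{0\})$ with $\delta=1$, are \emph{illegal}. All other extensions are \emph{legal}. These notions are symmetric in $T$ and $\SJ$.

\begin{thm}[{\cite[Theorem 1.1]{RYZ}}]\label{thm:main}
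The primitive $\N^*$-pairs are exactly the pairs obtained from an $\N$-pair by a finite, possibly empty, sequence of legal extensions.
\end{thm}

\subsection{Weighted trees}
A sequence of legal extensions can be recorded in a weighted tree, whose leaves (the \emph{tops}) are the variables. The definition is recalled in Section \ref{sec:tree}, where we deduce the second form of the classification.

\begin{thm}[{\cite[Theorem 1.2]{RYZ}}]\label{thm:tree}
The primitive $\N^n$-pairs are exactly the pairs generated by weighted trees with $n$ tops.
\end{thm}

\subsection{Comparison with earlier proofs}
The proof in \cite{RYZ} is the only earlier one for general $n$ that we know of. Its hard direction occupies Sections 4--8 of that paper. It first classifies the pairs in which one set contains the whole boundary of $\N^m$. It then carries this structure from a face to all of $\N^n$, slice by slice, by means of a second classification lemma. Last, it normalizes the pair on each coordinate axis, using the one-dimensional theory, in order to find a face to which these results apply.

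Three observations replace these steps.
\begin{itemize}
\item To undo an extension, it is enough to have one point of $T$ whose immediate predecessors lie in $\SJ$ (Lemma \ref{lem:key}). The proof is one induction over the points of $\N^n$, with no faces or slices.
\item Such a point is supplied by a minimal choice, with no preparation of the pair (Lemma \ref{lem:exist}).
\item The monomials of $\log T(x)$ detect primitivity, and they provide an integer that forces the reductions to stop (Proposition \ref{pro:ext}).
\end{itemize}
No earlier result on complementing pairs is used, not even for $n=1$.

The two extensions, the trees and the use of power series are taken from \cite{RYZ}. The case $n=1$ of Lemma \ref{lem:key} is de Bruijn's lemma \cite{deB56} for two sets, and the conclusion of Lemma \ref{lem:key} is that of \cite[Theorem 6.1]{RYZ}, which extends \cite[Lemma 5]{Niven}. The exchange identity \eqref{eq:exchange} also appears in \cite[Sections 4 and 5]{RYZ}, and a one-dimensional version appears in the proof of de Bruijn's lemma in \cite[Section 3]{Nath14}. Detecting a factorization by a logarithm is a standard device, familiar from cumulants.

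Section \ref{sec:prim} deals with primitivity and Section \ref{sec:key} with the reduction lemma. Theorem \ref{thm:main} follows in Section \ref{sec:proof}, and Theorem \ref{thm:tree} in Section \ref{sec:tree}.

\section{\textbf{Primitivity and extensions}}\label{sec:prim}

For $F\in\mathbb Q[[x_1,\dots,x_n]]$ with constant term $1$, let
$\log F=\sum_{k\geq1}(-1)^{k-1}(F-1)^k/k$.
This map is injective and turns products into sums. It commutes with substituting $0$ or a nonconstant monomial for a variable.

Call a monomial \emph{mixed} if it involves at least two variables. Let $(T,\SJ)$ be an $\N^n$-pair. By \eqref{eq:pair}, the series $\log T+\log\SJ=\sum_i\log\N(x_i)$ has no mixed monomial. Hence the same mixed monomials occur in $\log T$ and in $\log\SJ$; we denote the set of them by $E$. The \emph{graph} of the pair has vertices $x_1,\dots,x_n$, and two of them are adjacent if some member of $E$ involves both.

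\begin{lemma}\label{lem:graph}
An $\N^n$-pair is primitive if and only if its graph is connected.
\end{lemma}

\begin{proof}
Split the variables into two nonempty groups $x'$ and $x''$. If the pair is a Cartesian product along this splitting, then $\log T$ is a series in $x'$ plus a series in $x''$, so no edge joins the groups. Conversely, if no edge joins them, then $\log T=\log T(x',\bzero)+\log T(\bzero,x'')$. Hence $T=T(x',\bzero)\,T(\bzero,x'')$, and likewise for $\SJ$. Setting $x''=\bzero$ or $x'=\bzero$ in \eqref{eq:pair} shows that the factors form two $\N^*$-pairs.
\end{proof}

In particular, if the pair is primitive and $n\geq2$, then each $x_i$ occurs in a member of $E$. Let $h_i$ be the least positive exponent with which it does so. We call $h_1+\dots+h_n$ the \emph{height} of the pair.

\begin{pro}\label{pro:ext}
Let $(T^*,\SJ^*)$ be an extension of an $\N^n$-pair $(T,\SJ)$.

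(i) $(T^*,\SJ^*)$ is primitive if and only if $(T,\SJ)$ is primitive and the extension is legal.

(ii) If $(T,\SJ)$ is primitive, $n\geq2$, and the extension is of the first type, then $(T^*,\SJ^*)$ has greater height than $(T,\SJ)$.
\end{pro}

\begin{proof}
Let $G$ and $G^*$ be the two graphs. By \eqref{eq:ext},
$$
\log T^*=\log C(y)+(\log T)(y^\ba,\bar x),
$$
and the substitution $x_1\mapsto y^\ba$ sends distinct monomials to distinct monomials.

For the first type, $\log C(y)$ is a series in one variable, so the mixed monomials of $\log T^*$ are those of $\log T$ with $x_1$ replaced by $y_1^N$. Thus the graph does not change, which gives (i). In the situation of (ii), $h_1$ is multiplied by $N\geq 2$ and the other $h_i$ are unchanged.

For the second type we may assume by symmetry that $\delta=0$, so that $\log C(y)=0$. Suppose $n=1$. Then $G^*$ is the complete graph on $y_1,\dots,y_m$ unless $\log T=0$, in which case it has no edges. The latter case is $(T,\SJ)=(\{0\},\N)$, which is the illegal one.

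Suppose $n\geq2$, so that the extension is legal. Then $G^*$ arises from $G$ by replacing $x_1$ with $y_1,\dots,y_m$, joining each of these to the neighbours of $x_1$, and possibly joining them to each other. If $G$ is connected, then $x_1$ has a neighbour, so $G^*$ is connected. Conversely, if $G^*$ is connected then so is $G$, since it is obtained by merging $y_1,\dots,y_m$ into one vertex.
\end{proof}

\section{\textbf{A reduction lemma}}\label{sec:key}

Let $\be_1,\dots,\be_n$ be the unit vectors. We write $|z|=z_1+\dots+z_n$, and $u\leq z$ if $z-u\in\N^n$. For an $\N^n$-pair $(T,\SJ)$ and $z\in\N^n$, let $\tau(z)$ be the unique $t\in T$ with $z-t\in\SJ$. Since $\bzero$ lies in both sets, we have
$$
\tau(z)\leq z,\qquad z\in T\iff\tau(z)=z,\qquad z\in\SJ\iff\tau(z)=\bzero .
$$
In particular $T\cap\SJ=\{\bzero\}$, and each $\be_i$ lies in exactly one of $T$ and $\SJ$.

\begin{lemma}\label{lem:key}
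Let $(T,\SJ)$ be an $\N^n$-pair, let $1\leq m\leq n$, and let $g=(\ba,\bzero)\in\N^n$ with $\ba\in(\N\setminus\{0\})^m$. Suppose that
$$
g\in T\qquad\text{and}\qquad g-\be_i\in\SJ\quad(1\leq i\leq m).
$$
Then there is an $\N^{n-m+1}$-pair $(\widetilde T,\widetilde\SJ)$ such that, with $y=(x_1,\dots,x_m)$ and $x'=(x_{m+1},\dots,x_n)$,
\begin{equation}\label{eq:reduce}
T(y,x')=\widetilde T(y^\ba,x'),\qquad \SJ(y,x')=L_\ba(y)\,\widetilde\SJ(y^\ba,x').
\end{equation}
\end{lemma}

\begin{proof}
Put $M=\N\ba\times\N^{n-m}$ and $L=L_\ba\times\{\bzero\}$. By \eqref{eq:division}, $\N^n=M\oplus L$, and the $M$-component of $z$ is
$$
\pi(z)=(k\ba,z_{m+1},\dots,z_n),\qquad k=\min_{i\leq m}\lfloor z_i/a_i\rfloor .
$$
This formula gives three properties of $\pi$.
\begin{itemize}
\item[(a)] $\pi(z)\leq z$, with equality exactly when $z\in M$.
\item[(b)] If $t\in M$ and $t\leq z$, then $\pi(z-t)=\pi(z)-t$.
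\item[(c)] If $z\notin M$, then $z_i>ka_i$ for some $i\leq m$, and $\pi(z-\be_i)=\pi(z)$ for this $i$.
\end{itemize}
We claim that
\begin{equation}\label{eq:claim}
\tau(z)=\tau(\pi(z))\qquad\text{for all }z\in\N^n .
\end{equation}
At any point $v$ where \eqref{eq:claim} holds, we have
\begin{equation}\label{eq:cons}
v\in T\ \Longrightarrow\ v\in M,\qquad\qquad v\in\SJ\iff\pi(v)\in\SJ .
\end{equation}
Indeed, if $v\in T$ then $v=\tau(\pi(v))\leq\pi(v)$, and (a) applies. The equivalence holds because $\SJ=\tau^{-1}(\bzero)$.

Let $z$ be a counterexample to \eqref{eq:claim} with $|z|$ least. Then $z\notin M$, and \eqref{eq:cons} holds whenever $|v|<|z|$. Let $t$ be either of the two points $\tau(z)$, $\tau(\pi(z))$, so that $t\in T$ and $t\leq z$. Suppose that $t\neq\bzero,z$. Then \eqref{eq:cons} applies to both $t$ and $z-t$. It gives first $t\in M$ and then, by (b),
$$
z-t\in\SJ\iff\pi(z)-t\in\SJ .
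$$
One side is true by the choice of $t$, hence both are. So $\tau(z)=t=\tau(\pi(z))$, contrary to the choice of $z$.

Therefore $\{\tau(z),\tau(\pi(z))\}=\{\bzero,z\}$. As $\tau(\pi(z))\leq\pi(z)\neq z$, this means that $z\in T$ and $\pi(z)\in\SJ$. By (c) and \eqref{eq:cons}, $z-\be_i\in\SJ$ for some $i\leq m$. Now both sides of
\begin{equation}\label{eq:exchange}
z+(g-\be_i)=g+(z-\be_i)
\end{equation}
are decompositions in $T\oplus\SJ$. Hence $z=g\in M$, a contradiction. The claim is proved.

So \eqref{eq:cons} holds everywhere; that is, $T\subset M$ and $\SJ=(\SJ\cap M)\oplus L$. For $z\in M$ we have $z-\tau(z)\in M$ by (a) and (b), so $(T,\SJ\cap M)$ is an $M$-pair. Its preimage $(\widetilde T,\widetilde\SJ)$ under the isomorphism $\N\times\N^{n-m}\to M$, $(k,w)\mapsto(k\ba,w)$, satisfies \eqref{eq:reduce}.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:main}}}\label{sec:proof}

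It remains to find a point to which Lemma \ref{lem:key} applies.

\begin{lemma}\label{lem:exist}
A primitive $\N^n$-pair $(T,\SJ)$ with $n\geq2$ is an extension of some $\N^*$-pair.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the submonoids of $\N^n$ generated by the unit vectors in $T$ and in $\SJ$, respectively. Then $P\oplus Q=\N^n$. If $P\subset T$ and $Q\subset\SJ$, uniqueness of decompositions gives $(T,\SJ)=(P,Q)$. This is a product of $n$ one-dimensional pairs, contrary to primitivity. By symmetry we may therefore assume that $Q\not\subset\SJ$.

Choose $g\in Q\setminus\SJ$ with $|g|$ least. Then $|g|\geq2$, and every point $u\in\N^n$ with $u\leq g$, $u\neq g$ lies in $\SJ$. Since $\tau(g)$ is a nonzero point of $T$, it does not lie in $\SJ$. Hence $\tau(g)=g$, that is, $g\in T$.

Relabel the coordinates so that $g=(\ba,\bzero)$ with $\ba\in(\N\setminus\{0\})^m$. Lemma \ref{lem:key} now gives \eqref{eq:reduce}. If $m=1$, this is an extension of the first type with $N=|g|\geq2$. If $m\geq2$, it is one of the second type with $\delta=0$.
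\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Every $\N$-pair is primitive, and legal extensions preserve primitivity by Proposition \ref{pro:ext}(i).

Conversely, let $(T,\SJ)$ be a primitive $\N^n$-pair. We use induction on $n$ and, for fixed $n\geq2$, on the height. For $n=1$ there is nothing to prove. For $n\geq2$, Lemma \ref{lem:exist} shows that $(T,\SJ)$ is an extension of a pair $(\widetilde T,\widetilde\SJ)$. By Proposition \ref{pro:ext}(i), the extension is legal and $(\widetilde T,\widetilde\SJ)$ is primitive. If the extension is of the second type, $(\widetilde T,\widetilde\SJ)$ has smaller dimension. If it is of the first type, $(\widetilde T,\widetilde\SJ)$ has the same dimension and, by Proposition \ref{pro:ext}(ii), smaller height. In both cases the induction hypothesis applies to $(\widetilde T,\widetilde\SJ)$, and the theorem follows.
\end{proof}

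\section{\textbf{Weighted trees and the proof of Theorem \ref{thm:tree}}}\label{sec:tree}

Consider a finite tree with node set $V$ and root $\phi$. Its \emph{tops} are the nodes without offspring; they form a set $V_0$ and serve as variables. Every other node is required to have at least two offspring. This is implicit in \cite{RYZ}, where each such node stands for an extension of the second type.

\begin{defi}
A \emph{weighted tree} is such a tree together with
\begin{itemize}
\item an $\N$-pair $(C_\phi,D_\phi)$, the \emph{initial pair};
\item for each $v\neq\phi$, an integer $\alpha_v\geq1$ and an interval pair $(C_v,D_v)$, of size $N_v\geq1$;
\item for each $v\notin V_0$, a number $\delta_v\in\{0,1\}$.
\end{itemize}
When $\phi\notin V_0$, we require that $\delta_\phi=1$ if $C_\phi=\{0\}$, and $\delta_\phi=0$ if $D_\phi=\{0\}$.
\end{defi}

Put $X_v=v$ for each top $v$. For a node $v$ with offspring $w_1,\dots,w_m$, define recursively
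$$
X_v=\prod_{i=1}^m X_{w_i}^{N_{w_i}\alpha_{w_i}},\qquad
\Lambda_v=L_{(\alpha_{w_1},\dots,\alpha_{w_m})}\bigl(X_{w_1}^{N_{w_1}},\dots,X_{w_m}^{N_{w_m}}\bigr).
$$
The pair \emph{generated} by the weighted tree is given by
\begin{equation}\label{eq:tree}
T(x)=\prod_{v\in V}C_v(X_v)\prod_{v\notin V_0}\Lambda_v^{\delta_v},\qquad
\SJ(x)=\prod_{v\in V}D_v(X_v)\prod_{v\notin V_0}\Lambda_v^{1-\delta_v}.
\end{equation}
This is the closed formula of \cite[Theorem 9.1]{RYZ}. The proof below shows that it defines an $\N^*$-pair. It also shows that the formula agrees with the recursive construction in \cite{RYZ}, which at each node performs Move 2 and then Move 1 at the new tops.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tree}}]
The one-node tree generates its initial pair. We describe two moves at a top $v$ of a weighted tree, and their effect on \eqref{eq:tree}.

\textit{Move 1.} Given an interval pair $(C,D)$ of size $N\geq2$, replace $(C_v,D_v)$ by $(C\oplus NC_v,\,D\oplus ND_v)$. This is an $\N$-pair if $v=\phi$, and an interval pair of size $NN_v$ otherwise. The factors $C_v(v)$ and $D_v(v)$ become $C(v)C_v(v^N)$ and $D(v)D_v(v^N)$. Any other factor depends on $v$ only through $v^{N_v}$, which becomes $v^{NN_v}$. So the move performs the first type extension along $v$ with data $(C,D)$.

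\textit{Move 2.} Given $m\geq2$, $\ba\in(\N\setminus\{0\})^m$ and $\delta\in\{0,1\}$, attach offspring $y_1,\dots,y_m$ to $v$. Put $\delta_v=\delta$, $\alpha_{y_i}=a_i$ and $C_{y_i}=D_{y_i}=\{0\}$. Then $X_v$ changes from $v$ to $y^\ba$, and the two products acquire the factors $L_\ba(y)^\delta$ and $L_\ba(y)^{1-\delta}$. So the move performs the second type extension along $v$ with data $\ba,\delta$. The result is a weighted tree unless $v=\phi$ and the condition on $\delta_\phi$ fails. Since only the one-node tree has a single top, this exception occurs exactly when the extension is illegal.

It follows that every sequence of legal extensions of an $\N$-pair is realized by moves, starting from a one-node tree. Conversely, every weighted tree is built from a one-node tree by moves. Indeed, visit the nodes outside $V_0$, each after its parent. At each one, attach its offspring by Move 2, and then use Move 1 to install those of their interval pairs that have size at least $2$. Hence weighted trees generate exactly the pairs described in Theorem \ref{thm:main}, and the dimension of the pair is the number of tops.
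\end{proof}

\begin{example}
Consider the $\N^3$-pair
\begin{align*}
T(x)&=(1+x_1x_2)(1+x_1^2x_2^2x_3^3),\\
\SJ(x)&=L_{(1,1)}(x_1,x_2)\,L_{(1,3)}(x_1^2x_2^2,x_3)\,\N(x_1^4x_2^4x_3^6).
\end{align*}
The proof of Lemma \ref{lem:exist} selects $g=(1,1,0)\in T$, and the substitution $v=x_1x_2$ reduces $T$ to $(1+v)(1+v^2x_3^3)$. Next it selects $g=(2,0)$, which lies in the second set of the pair. Removing the factor $1+v$ and putting $w=v^2$ leaves $1+wx_3^3$. Finally it selects $g=(1,3)$, and $\phi=wx_3^3$ gives the initial pair $(\{0,1\},2\N)$.

In the resulting tree, $\phi$ has offspring $v$ and $x_3$, and $v$ has offspring $x_1$ and $x_2$. The weights are $\delta_\phi=\delta_v=0$, $\alpha_{x_3}=3$ and $(C_v,D_v)=(\{0,1\},\{0\})$. All other numbers $\alpha$, and the sizes of all other interval pairs, equal $1$.
\end{example}

\end{document}
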